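# The Best Efficiently Computable Coarse Correlated Equilibrium, for Every Class of Local Games

Claude

*Autonomous unpublished manuscript*

## Abstract

A coarse correlated equilibrium (CCE) of a succinct game can usually be found in polynomial time, but Barman and Ligett showed that in general nothing can be promised about its welfare. This leaves open what can be promised in any given class of games.

We answer the question for every class of local games, that is, games built from fixed-size interactions, in which players may also have private payoffs. Each such class has a threshold $\rho$, the worst ratio between its best CCE and a semidefinite relaxation of optimal welfare. For every $\varepsilon>0$, an *exact* CCE with $\rho-\varepsilon$ times the optimal welfare can be computed in polynomial time. Reaching $\rho+\varepsilon$ is Unique-Games-hard, even for approximate CCE.

The algorithm follows from a general principle: every linear lower bound on the best CCE that holds throughout a class can be attained efficiently. In particular, any action profile can be turned into an exact CCE while losing only the price of stability of the class. For approximate equilibria, we also prove matching bounds for correlated equilibria, and with the best equilibrium as the benchmark.

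## 1 Introduction

Correlated equilibria (CE) [3] and coarse correlated equilibria (CCE) owe much of their standing in algorithmic game theory to tractability. No-regret dynamics approach them quickly, and in most succinct multiplayer games exact ones can be computed in polynomial time [11, 18]. These methods do not control which equilibrium they reach.

The quality of equilibria in a class of games is usually described by two numbers, which we write as ratios at most one. The price of anarchy compares the worst equilibrium with the optimal welfare. The price of stability [2] does the same for the best equilibrium. Every equilibrium algorithm guarantees the first, and none can guarantee more than the second.

Barman and Ligett [5] asked where efficient algorithms fall between these extremes. They showed that, in general succinct games, it is NP-hard to improve on the worst CCE at all. Their theorem concerns classes rich enough to contain their reduction, and it does not say how much can be achieved in a given class. That is the question we study.

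*Technical Aside (local games).* Fix a family $\mathcal F$ of small games, called templates, with at most $k$ players and $m$ actions each. An $\mathcal F$-game places weighted copies of templates on tuples of players and adds up the payoffs. Polymatrix games, graphical games of bounded degree and hypergraphical games have this form. So do their subclasses obtained by restricting the payoff tables. We say that $\mathcal F$ *has private payoffs* if a player can be given a bonus for one of her own actions.

**Results.** Let $\mathrm{CCE}(G)$ be the welfare of the best CCE of $G$. Let $\mathrm{SDP}(G)$ be the basic semidefinite relaxation of the optimal welfare $\mathrm{OPT}(G)$. Define
$$\rho(\mathcal F)=\inf_G\frac{\mathrm{CCE}(G)}{\mathrm{SDP}(G)},\qquad \mathrm{PoS}(\mathcal F)=\inf_G\frac{\mathrm{CCE}(G)}{\mathrm{OPT}(G)},$$
where $G$ ranges over $\mathcal F$-games. Our main result is that $\rho$ is the computational threshold of every family with private payoffs. For every $\varepsilon>0$:

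- A deterministic polynomial-time algorithm computes an exact CCE with welfare at least $(\rho-\varepsilon)\mathrm{OPT}$ (Theorem 5).
- For some $\delta>0$, finding even a $\delta$-approximate CCE with welfare $(\rho+\varepsilon)\mathrm{OPT}$ is Unique-Games-hard (Theorem 1).

A proof of the Unique Games Conjecture was recently announced [16]. Given that result, all our hardness statements are NP-hardness statements. Our proofs do not rely on it.

We also show that the price of stability is constructive. From any profile $a$, one can compute an exact CCE with welfare at least $(\mathrm{PoS}-\varepsilon)\,w(a)$ (Theorem 4). Thus an $\alpha$-approximation for welfare maximization yields an exact CCE with ratio $\alpha\cdot\mathrm{PoS}-\varepsilon$. No potential function or smoothness property is assumed. The price of stability may have been bounded by a purely existential argument, for instance one about Nash equilibria.

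Finally, for every family, we determine which trade-offs between welfare and approximate incentives are efficiently achievable relative to the best approximate equilibrium (Theorems 2 and 6). This covers both CE and CCE, and is the approximate form of the optimization problem posed in [5].

The main difficulty is exactness. The Lagrange multipliers of the equilibrium constraints can be exponentially large and spread over unboundedly many scales. They magnify any rounding error, and they prevent the usual reduction to an instance of constant size. We show that a single finite table handles all scales at once. Private payoffs force a player with multiplier $\lambda$ to matter only through events of probability about $1/\lambda$. A limiting argument then lets us use the same rule for these rare events at every scale.

The results have two limitations. First, the thresholds are not given in closed form, and we do not bound the dependence of the running time on $\varepsilon$. Second, we obtain exact CE only for $m=2$, where CE and CCE coincide. For $m\ge3$ the CE threshold is attained by approximate equilibria, and attaining it exactly remains open.

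**Related Work.** Papadimitriou and Roughgarden [18] proved that optimal CE is NP-hard in many succinct classes. Jiang and Leyton-Brown [10] reduced optimal CE to maximizing a Lagrangian, and Barman and Ligett [5] gave an additive version of that reduction, which they applied to aggregative games. Both need to maximize the Lagrangian almost exactly, which is NP-hard in typical local classes. Hardness for welfare under a sparsity constraint appears in [1].

Good equilibria can be reached efficiently in particular classes [4, 7, 14]. Roughgarden [21] derived bounds on the price of anarchy from hardness of optimization. Paccagnan and Gairing [17] showed that in congestion games, taxes make equilibria match the best efficient approximation. We leave the payoffs unchanged.

Our theorem is an equilibrium counterpart of Raghavendra's theorem for constraint satisfaction [19]. The reduction in Section 3 is his, adapted to preserve players' roles and regrets; see [6] for its use with promise problems. Lemma 5 restates the dimension reduction and robustness arguments of Raghavendra and Steurer [20], and Theorem 6 uses their variable folding. The main new ingredient is Theorem 3, which produces exact equilibria.

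## 2 Notation

Fix $k\ge1$ and $m\ge2$. The notation $O(\cdot)$ hides constants depending only on $k$ and $m$.

A *template* $T$ is a game with $r\le k$ players, action set $[m]$, and nonnegative rational utilities $u^T_i$. Its welfare is $w^T=\sum_i u_i^T$, scaled so that $\max w^T=1$. A *family* $\mathcal F$ is any nonempty set of templates. It *has private payoffs* if it contains the one-player template $\mathbb I[a=c]$ for each $c\in[m]$.

An *$\mathcal F$-game* is a list of *interactions*. An interaction $e$ consists of a template $T_e\in\mathcal F$, a tuple of distinct players, and a rational weight $\omega_e\ge0$. We normalize $\sum_e\omega_e=1$. A player's utility $u_p$ is the weighted sum of her utilities in her interactions, and $w=\sum_pu_p$. A uniformly random profile shows that
$$m^{-k}\le \mathrm{OPT}(G)\le1.\tag{1}$$

A *deviation* is a map $\phi:[m]\to[m]$. For CCE we use the constant maps. For CE we use the maps that change a single action. For a distribution $x$ over profiles, put
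$$R_{p,\phi}(x)=\mathbb E_{a\sim x}\big[u_p(\phi(a_p),a_{-p})-u_p(a)\big],\qquad \mathrm{reg}(x)=\sum_{p,\phi}\max\{0,R_{p,\phi}(x)\}.$$

**Definition 1 (Equilibrium).** A distribution $x$ is a *$\delta$-equilibrium* ($\delta$-CE or $\delta$-CCE, according to the deviations used) if $\mathrm{reg}(x)\le\delta$. It is *exact* if $\mathrm{reg}(x)=0$.

Algorithms output distributions as explicit lists of profiles and probabilities.

The quantities $w$, $R_{p,\phi}$ and $\mathrm{reg}$ depend only on the marginal of $x$ on each interaction. They are therefore defined for any family $\mu=(\mu_e)$ of local distributions. We use three simple facts:

- $\mathrm{reg}(\mu)\le km^2$.
- Moving each $\mu_e$ by $\eta$ in total variation changes $w$ and $\mathrm{reg}$ by $O(\eta)$.
- Merging players who share no interaction does not increase $\mathrm{reg}(\mu)$.

Fix a unit vector $\mathbf 1$. A *frame* is a tuple $\kappa=(\kappa(1),\dots,\kappa(m))$ of pairwise orthogonal vectors with sum $\mathbf 1$.

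**Definition 2 (Pseudo-distribution).** A family $\mu=(\mu_e)$ is a *pseudo-distribution* if there are frames $\kappa_p$ such that, for all $e$, all $p,p'\in e$ (possibly equal) and all $c,c'\in[m]$,
$$\Pr_{\mu_e}[a_p=c,\ a_{p'}=c']=\langle\kappa_p(c),\kappa_{p'}(c')\rangle.\tag{2}$$
$\mathrm{SDP}(G)$ is the largest welfare of a pseudo-distribution.

Every true distribution gives a pseudo-distribution: take $\kappa_p(c)=\mathbb I[a_p=c]$ in $L^2(x)$. Pseudo-distributions form the feasible region of a semidefinite program, with the uniform distribution in its relative interior. We can therefore optimize over them to any fixed accuracy in polynomial time. We define $\rho_{\rm CE}$ like $\rho$, using the best CE.

A *unique game* is a distribution over the edges $(s,v)$ of a bipartite graph, with a permutation $\pi_{sv}$ of $[L]$ on each edge. Its value is the largest probability that $\pi_{sv}(A(v))=A(s)$, over labelings $A$. The Unique Games Conjecture [13] says that for every $\zeta>0$ there is an $L$ for which distinguishing value at least $1-\zeta$ from value at most $\zeta$ is NP-hard. We call a problem *UG-hard* if, for some $\zeta>0$ and every fixed $L$, this task reduces to it in polynomial time.

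## 3 Hardness Results

The results of this section hold for every family, with or without private payoffs.

**Theorem 1.** *For every $\mathcal F$ and $\varepsilon>0$ there is a $\delta>0$ such that it is UG-hard to find, in a given $\mathcal F$-game, a $\delta$-CCE with welfare at least $(\rho+\varepsilon)\mathrm{OPT}$. The same holds for CE with $\rho_{\rm CE}$.*

We use the invariance principle [15], in the form for Lipschitz test functions given in [9]. The influence of coordinate $t$ on $F$ is $\mathrm{Inf}_t(F)=\mathbb E[\mathrm{Var}_{z(t)}F]$.

**Invariance principle.** *Fix a finite probability space $\Omega$, numbers $\xi,\eta>0$, and a Lipschitz function $\Psi:\mathbb R^D\to\mathbb R$. There is a $\tau>0$ with the following property, for every $n$. Let $F_1,\dots,F_D:\Omega^n\to[0,1]$ have all influences at most $\tau$. Suppose that, for every $d$, the part of each $F_l$ of degree above $d$ has variance at most $(1-\xi)^{2d}$. Expand $F$ multilinearly in an orthonormal basis of the mean-zero functions of each coordinate, and obtain $Q$ by replacing the basis functions with independent standard Gaussians. Then $|\mathbb E\Psi(F)-\mathbb E\Psi(Q)|\le\eta$.*

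The next lemma turns a pseudo-distribution of a fixed game into a hidden true distribution of a large game.

**Lemma 1.** *Fix an $\mathcal F$-game $G_0$, a pseudo-distribution $\mu$ of $G_0$, and $\eta>0$. There are $\zeta>0$ and, for each fixed $L$, a polynomial-time map from unique games to $\mathcal F$-games $G$ such that:*

1. *If the value is at least $1-\zeta$, then $G$ has a distribution $x$ with $w(x)\ge w(\mu)-\eta$ and $\mathrm{reg}(x)\le\mathrm{reg}(\mu)+\eta$.*
2. *If the value is at most $\zeta$, then for every distribution $x$ in $G$ there is a distribution $x_0$ in $G_0$ with $w(x_0)\ge w(x)-\eta$ and $\mathrm{reg}(x_0)\le\mathrm{reg}(x)+\eta$.*

*Proof.* It suffices to achieve errors $O(\eta)$. Let $G_0$ have $n_0$ players, and let $\mu_p$ be the marginal of player $p$. Obtain $\tilde\mu_e$ from $\mu_e$ by resampling each player's action from her marginal, independently with probability $\eta$.

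Put $H=\lceil\eta^{-2}\rceil$. Replace the label set by $\Xi=[L]\times[H]$, with the permutations acting on the first coordinate. This does not change the value.

The players of $G$ are the triples $(p,v,z)$, where $p$ is a player of $G_0$, $v$ is a right vertex, and $z\in[m]^\Xi$. The weight of an interaction is its probability in the following experiment.

- Draw an interaction $e=(p_1,\dots,p_r)$ of $G_0$ according to its weight.
- Draw a left vertex $s$, and then independent neighbors $v_1,\dots,v_r$ of $s$.
- Draw $z_1,\dots,z_r\in[m]^\Xi$ whose columns $(z_1(t),\dots,z_r(t))$ are independent samples from $\tilde\mu_e$.
- Place $T_e$ on the players $(p_i,v_i,z_i\circ\pi_{sv_i})$.

These players are distinct because the $p_i$ are. Rounding the weights to rationals changes the estimates below by an arbitrarily small amount.

*Part 1.* Let $A$ be a labeling by $[L]$ of value at least $1-\zeta$. Define $x$ by drawing $h\in[H]$ uniformly and letting $(p,v,z)$ play $z(A(v),h)$. With probability at least $1-k\zeta$ all edges $(s,v_i)$ are satisfied. The players then play column $(A(s),h)$, which has law $\tilde\mu_e$. Hence $w(x)\ge w(\mu)-O(\eta+\zeta)$.

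On the same event, condition on the identity and action of one participant. The other actions then follow the corresponding conditional law of $\tilde\mu_e$. Let $g_{p,\phi}(c)$ be the expected gain of $p$ from $\phi$ under these conditional laws when $a_p=c$, summed with weights over her interactions in $G_0$. Up to errors whose absolute values sum to $O(\zeta)$,
$$R_{(p,v,z),\phi}(x)=\Pr[v]\cdot\mu_p^{\Xi}(z)\cdot\frac1H\sum_{h}g_{p,\phi}\big(z(A(v),h)\big).$$
For $z\sim\mu_p^\Xi$, the last factor is an average of $H$ independent variables with mean $R_{p,\phi}(\tilde\mu)$. Each is bounded in absolute value by the total weight of the interactions of $p$. Summing positive parts gives $\mathrm{reg}(x)\le\mathrm{reg}(\tilde\mu)+O(\zeta+H^{-1/2})$. Taking $\zeta\le\eta$ proves Part 1.

*Part 2.* For a distribution $x$ in $G$, let $\bar\mu_e(x)$ be the law of the actions on a random copy of $e$. Then $w(\bar\mu(x))=w(x)$, and merging players gives $\mathrm{reg}(\bar\mu(x))\le\mathrm{reg}(x)$. By linearity, it suffices to find, for each pure profile $a$, a distribution in $G_0$ whose marginals are within $O(\eta)$ of $\bar\mu(a)$.

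On $([m],\mu_p)^\Xi$, let $f_{p,v,c}$ be the function $z\mapsto\mathbb I[a_{(p,v,z)}=c]$ averaged over resampling each coordinate with probability $\eta$. Its influences sum to at most $1/\eta$. Put $F_{p,s,c}(z)=\mathbb E_{v\mid s}\,f_{p,v,c}(z\circ\pi_{sv})$. Then
$$\bar\mu_e(a)(c_1,\dots,c_r)=\mathbb E_s\ \mathbb E_{(z_1,\dots,z_r)\sim\mu_e^\Xi}\prod_iF_{p_i,s,c_i}(z_i).\tag{3}$$

Call $s$ *bad* if $\mathrm{Inf}_t(F_{p,s,c})>\tau$ for some $t,p,c$, where $\tau$ is chosen below. Label a bad $s$ with such a $t$. For each $v$, list the coordinates with influence at least $\tau/2$ on some $f_{p,v,c}$. There are at most $2n_0m/(\eta\tau)$ of them, and we label $v$ with a random one.

Influence is convex and at most one. So for a bad $s$, the list of $v$ contains $\pi_{sv}^{-1}(t)$ with probability at least $\tau/2$ over $v$. The value is therefore at least $\Pr[s\text{ bad}]\cdot\eta\tau^2/(4n_0m)$. For small enough $\zeta$, this forces $\Pr[s\text{ bad}]\le\eta$.

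Now draw $s$ and independent standard Gaussian vectors $g_t$, $t\in\Xi$. In the multilinear expansion of $(F_{p,s,c})_{c\in[m]}$, substitute
$$\mathbb I[z(t)=c']-\mu_p(c')\ \longmapsto\ \langle\kappa_p(c')-\mu_p(c')\mathbf 1,\ g_t\rangle.$$
By (2), this substitution is well defined and preserves all covariances within every interaction. Project the resulting vector of $\mathbb R^m$ onto the simplex. Let each player $p$ of $G_0$ independently play the mixed action so obtained.

Apply the invariance principle with $\Omega=\mu_e$, $\xi=\eta$, and $\Psi$ the product of the $c_i$-th coordinates of the projected vectors. Choose $\tau$ to work for all $e$ and $c_1,\dots,c_r$. For every $s$ that is not bad, the probability of $(c_1,\dots,c_r)$ is within $\eta$ of the inner expectation in (3). This proves Part 2. ∎

*Proof of Theorem 1.* Choose $G_0$ with $\mathrm{CCE}(G_0)<(\rho+\varepsilon)\mathrm{SDP}(G_0)$. By compactness, for small $\delta$ every $2\delta$-CCE of $G_0$ has welfare below $(\rho+\varepsilon)(\mathrm{SDP}(G_0)-\delta)-\delta$. Apply Lemma 1 to an optimal pseudo-distribution, with $\eta=\delta$.

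In the first case, $\mathrm{OPT}(G)\ge\mathrm{SDP}(G_0)-\delta$. In the second, every $\delta$-CCE of $G$ has welfare below $(\rho+\varepsilon)(\mathrm{SDP}(G_0)-\delta)$. An algorithm with the stated guarantee distinguishes the two cases. The proof for CE is identical. ∎

### 3.1 Competing with the Best Equilibrium

Fix either solution concept, and constants $W,W'\in[0,1]$ and $\gamma,\delta\ge0$.

**Definition 3 (Gap).** The tuple $(W,\gamma,W',\delta)$ is a *gap* for $\mathcal F$ if some $\mathcal F$-game has a pseudo-distribution with $w\ge W$ and $\mathrm{reg}\le\gamma$, but has no $\delta$-equilibrium of welfare at least $W'$.

**Theorem 2.** *Let $(W,\gamma,W',\delta)$ be a gap and let $\varepsilon>0$. It is UG-hard to distinguish $\mathcal F$-games that have a $(\gamma+\varepsilon)$-equilibrium of welfare at least $W-\varepsilon$ from those that have no $\delta$-equilibrium of welfare at least $W'$.*

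*Proof.* Let $G_0$ witness the gap. By compactness, for some $\eta\le\varepsilon$ it has no $(\delta+\eta)$-equilibrium of welfare at least $W'-\eta$. Apply Lemma 1. ∎

Theorem 6 gives an algorithm for every tuple that is not a gap.

## 4 Computing Exact Coarse Correlated Equilibria with High Welfare

We first prove a general theorem, and then apply it to two benchmarks. Let $K$ be a finite set of *colors*. A colored game assigns a color to each player.

**Definition 4 (Benchmark).** A *benchmark* $b$ assigns a number in $[0,1]$ to some pairs $(T,\kappa)$, where $T\in\mathcal F$ has $r$ players and $\kappa\in K^r$. We require $b$ to be defined whenever $T$ has one player.

An interaction of a colored game is *covered* if $b$ is defined on its template and colors. Write $b(G)$ for the weighted sum of $b$ over the covered interactions, and $\mathrm{unc}(G)$ for the weight of the others. The benchmark is *valid* if $\mathrm{CCE}(G)\ge b(G)$ for every colored $\mathcal F$-game whose interactions are all covered.

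**Theorem 3.** *Let $\mathcal F$ have private payoffs, let $b$ be valid, and let $\varepsilon>0$. There is a deterministic polynomial-time algorithm that, given a colored $\mathcal F$-game $G$, returns an exact CCE with welfare at least $b(G)-3k\cdot\mathrm{unc}(G)-\varepsilon$.*

The outer layer of the algorithm is the duality argument of [10, 18].

**Lemma 2.** *Let $\mathcal Y$ be a nonempty, explicitly given rational polyhedron. Let $\mathcal L(y,a)$ be affine in $y$, with coefficients computable in polynomial time. Suppose a polynomial-time procedure finds, for every rational $y\in\mathcal Y$, a profile $a$ with $\mathcal L(y,a)>W$. Then one can compute in polynomial time a distribution $x$ with $\mathbb E_{a\sim x}\mathcal L(y,a)\ge W$ for all $y\in\mathcal Y$.*

*Proof.* The procedure is a separation oracle for the empty polyhedron $\{y\in\mathcal Y:\mathcal L(y,a)\le W\ \forall a\}$. The ellipsoid method [8] finds polynomially many of these constraints that already have no common solution in $\mathcal Y$. Linear programming duality for this explicit system gives $x$. ∎

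We take $\mathcal Y$ to be the nonnegative orthant and
$$\mathcal L(y,a)=w(a)-\sum_{p,c}y_{p,c}R_{p,c}(a),$$
where $c$ denotes the constant deviation to action $c$. The conclusion of Lemma 2 then says that $x$ is an exact CCE with $w(x)\ge W$. It remains to find a good profile for an arbitrary $y$.

Let $\lambda_p=\sum_cy_{p,c}$. Let player $p$ draw a *default action* $d_p$ from $y_p/\lambda_p$, chosen arbitrarily if $\lambda_p=0$. Suppose $a$ is a random profile such that $a_{-p}$ is independent of $d_p$ for each $p$. Then $\mathbb E\mathcal L(y,a)=\sum_e\omega_e\,\mathbb E\ell_e$, where for an interaction with template $T$ and participants $i=1,\dots,r$,
$$\ell_e=w^T(a)+\sum_i\lambda_i\Delta_i(a),\qquad\Delta_i(a)=u_i^T(a)-u_i^T(d_i,a_{-i}).\tag{4}$$
Note that $|\Delta_i|\le1$, and that $\Delta_i=0$ when $i$ plays her default. We will construct a rule that sees only colors, multipliers and defaults, and that essentially achieves $\mathbb E\ell_e\ge b$ on every covered interaction at once.

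**Labels and schemes.** Fix an integer $N\ge3$, and put
$$\eta=1/N,\qquad M=2m|K|N^2,\qquad\Gamma=2MN.$$
A *label* is a tuple $\sigma=(\kappa,h,\theta,d)$. It consists of a color $\kappa$, a tag $h\in[N]$, a *rate* $\theta$, and a default action $d$. There are two kinds:

- In a *low* label, $\theta$ is a multiple of $\eta$ in $[0,\Gamma^N]$.
- In a *high* label, $\theta$ is a power of $1+\eta$ in $[1,\Gamma^N]$.

Summing a geometric series over the high labels gives
$$\sum_{\sigma\text{ high}}1/\theta\le m|K|N(N+1)<M.\tag{5}$$
This bound does not depend on $\Gamma$, which is what allowed us to choose $\Gamma$ large compared with $M$.

Players will have *levels* $0,1,2,\dots$. Those at level $0$ have low labels and the others have high labels. A low or high *configuration* maps the labels of that kind to actions. A level *plays* a configuration if each of its players takes the action assigned to her label.

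**Definition 5 (Scheme).** A *scheme* consists of a distribution $\nu_0$ on low configurations and a finite measure $\nu$ on triples $(Y,Z,P)$. Here $Y$ is a high configuration, $Z$ is a low configuration, and $P$ is a distribution on high configurations. The scheme defines the following experiments.

- In *experiment $0$*, level $0$ plays a sample from $\nu_0$. All other players play their defaults.
- In *experiment $j\ge1$* with parameter $(Y,Z,P)$, level $j$ plays $Y$ and level $0$ plays $Z$. Levels $1,\dots,j-1$ play independent samples from $P$. Players above level $j$ play their defaults.

An *arrangement* is a template $T$ together with a level $j_i$ and a label for each of its players. It is *proper* if $b$ is defined on its template and colors, and its tags are distinct. Writing $\mathbb E^j$ for expectation in experiment $j$, its *value* is
$$V=\mathbb E^0\Big[w^T+\sum_{i:\,j_i=0}\theta_i\Delta_i\Big]+\sum_{i:\,j_i\ge1}\theta_i\int\mathbb E^{j_i}[\Delta_i]\,d\nu.\tag{6}$$
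The value depends on the positive levels only through their relative order.

**Lemma 3.** *If $\mathcal F$ has private payoffs and $b$ is valid, there is a finitely supported scheme with rational data and total mass $|\nu|\le M$ such that:*

*(S1) For every low label, $\theta\cdot\Pr_{X\sim\nu_0}[X(\sigma)\ne d]\le2$. For every high label, $\theta\cdot\nu[Y(\sigma)\ne d]\le2$.*

*(S2) Every proper arrangement has $V\ge b(T,\kappa)-\eta$.*

*Proof.* *Step 1: an infinite model.* Create one model player for each level and each label of the appropriate kind. Give her multiplier $\lambda=\theta$ at level $0$, and $\lambda=j\theta$ at level $j\ge1$. A profile of the model is a sequence of configurations $(X_0,X_1,\dots)$. A proper arrangement is an interaction among distinct model players, since its tags are distinct. Let $\ell$ be its expression (4).

We claim that there is a random profile of the model with
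$$\mathbb E\ell\ge b(T,\kappa)\quad\text{for every proper arrangement.}\tag{7}$$
Take any rational probability weights $\omega$ on finitely many proper arrangements. They define a finite colored game whose interactions are all covered. By validity, it has a CCE $x$ with $w(x)\ge\sum\omega b$. The equilibrium constraints give $\mathbb E_x\sum\omega\ell\ge w(x)$, so some pure profile has $\sum\omega\ell\ge\sum\omega b$.

By continuity the same holds for real weights. The minimax theorem now gives (7) for any finite set of arrangements. The space of probability measures on model profiles is weakly compact, and each constraint in (7) is closed. The claim follows.

*Step 2: rare events.* Apply (7) to the private payoff $\mathbb I[a=d]$ of a model player with default $d$. It gives $\Pr[a=d]-\lambda\Pr[a\ne d]\ge0$, and hence
$$\lambda\Pr[a\ne d]\le1.\tag{8}$$
For $j\ge1$, let $B_j$ be the event that some player at level $j$ does not play her default. By (5) and (8), $\Pr[B_j]\le M'/j$ for a constant $M'<M$. Define a measure on model profiles by
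$$\nu_j(\cdot)=j\Pr[\,\cdot\,\cap B_j].$$
It has mass at most $M'$. For a player $i$ at level $j$, the function $\Delta_i$ vanishes outside $B_j$. Therefore
$$\lambda_i\,\mathbb E\Delta_i=\theta_i\int\Delta_i\,d\nu_j.\tag{9}$$

*Step 3: the limit.* Let $\nu_0$ be the law of $X_0$. Fix a nonprincipal ultrafilter on the positive integers, and take all limits along it. For each $t\ge0$, define a measure on tuples $(Y,Z,Z_1,\dots,Z_t)$ as
$$\lim_{j_1}\cdots\lim_{j_t}\lim_{j}\ \big(\text{the law of }(X_j,X_0,X_{j_1},\dots,X_{j_t})\text{ under }\nu_j\big).\tag{10}$$
The innermost limit is taken first. These are bounded measures on a finite set, so the limits exist.

Deleting any one coordinate $Z_i$ makes the corresponding limit vacuous, and leaves the measure (10) for $t-1$. The measures therefore extend to one on infinite sequences $(Y,Z,Z_1,Z_2,\dots)$. Moreover, given any value of $(Y,Z)$ of positive mass, every subsequence of $(Z_i)$ has the same law.

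Ryll-Nardzewski's theorem [12, Theorem 1.1] states that an infinite random sequence whose subsequences all have the same law is a mixture of i.i.d. sequences. Applying it for each value of $(Y,Z)$ gives a measure $\nu$ on triples $(Y,Z,P)$ under which the $Z_i$ are independent samples from $P$. We have $|\nu|\le M'$. By (8), the bounds (S1) hold with $1$ in place of $2$.

Now fix a proper arrangement with $t$ distinct positive levels. Move these levels to $j_1<\dots<j_t$, preserving their order, and apply $\lim_{j_1}\cdots\lim_{j_t}$ to (7). Since $\Pr[B_j]\to0$, the welfare term and the level-$0$ terms converge to the first term of (6).

Consider the term (9) of a player at level $j_c$. The limits over $j_t,\dots,j_{c+1}$ are taken with $j_c$ fixed, and
$$\nu_{j_c}(B_j)\le j_cM/j\longrightarrow0.$$
These limits therefore replace all players above level $j_c$ by their defaults. What remains is the integral of a fixed function of $(X_{j_c},X_0,X_{j_1},\dots,X_{j_{c-1}})$. By (10), its iterated limit is this player's term in (6). Hence $V\ge b(T,\kappa)$.

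*Step 4: a finite table.* The conditions involve $\nu_0$ and finitely many integrals against $\nu$ of polynomials in $P$. The coefficients are bounded uniformly over all templates. Rounding $P$ to a fine rational grid, and all masses to nearby rationals, gives (S1) and (S2). ∎

The scheme depends only on $\mathcal F$, $b$ and $N$, so it can be built into the algorithm.

> **Rule for choosing a profile.** *Given:* colors and multipliers $y$. *Return:* a random profile.
>
> 1. Draw $o\in\{0,\dots,N-1\}$ uniformly. Put $\Lambda_j=\Gamma^{\,o+1+(j-1)N}$ for $j\ge1$.
> 2. Give player $p$ level $0$ if $\lambda_p<\Lambda_1/\Gamma$, and level $j\ge1$ if $\Lambda_j\le\lambda_p<\Lambda_{j+1}/\Gamma$. All other players are *idle* and always play their defaults.
> 3. Each player independently draws a uniform tag and her default $d_p$. At level $0$, her rate is $\lambda_p$ rounded down to a low rate. At level $j\ge1$, it is $\lambda_p/\Lambda_j$ rounded down to a high rate.
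> 4. Choose one experiment. Each nonempty level $j\ge1$ is chosen with probability $|\nu|/\Lambda_j$, with its parameter drawn from $\nu/|\nu|$. With the remaining probability, choose experiment $0$. Return the resulting profile.

The experiments $j\ge1$ have total probability at most $2M/\Gamma=\eta$, so Step 4 is well defined. The default $d_p$ affects only the action of $p$, so (4) applies.

**Lemma 4.** *Under this rule, every interaction has $\mathbb E\ell_e\ge-3k$. Every covered interaction has $\mathbb E\ell_e\ge b(T_e,\kappa_e)-O(\eta)$.*

*Proof.* Condition on $o$, the tags and the defaults. For a player at level $j\ge0$,
$$\lambda\cdot\Pr[\text{the chosen experiment exceeds }j]\le\frac{\Lambda_{j+1}}{\Gamma}\cdot\frac{2M}{\Lambda_{j+1}}=\eta.\tag{11}$$

Suppose $j\ge1$. The player plays her default in all experiments below $j$. By (11), $\lambda\,\mathbb E\Delta$ is within $\eta$ of $(\lambda/\Lambda_j)\int\mathbb E^j[\Delta]\,d\nu$. We have $\theta\le\lambda/\Lambda_j\le(1+\eta)\theta$, and (S1) gives $\int|\mathbb E^j\Delta|\,d\nu\le2/\theta$. So $\lambda\,\mathbb E\Delta$ is within $3\eta$ of her term in (6). Similarly, $\lambda\Pr[a\ne d]\le2(1+\eta)+\eta\le3$.

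Suppose $j=0$. By (11), $\lambda\,\mathbb E\Delta$ is within $2\eta$ of $\lambda\,\mathbb E^0\Delta$, and hence within $3\eta$ of $\theta\,\mathbb E^0\Delta$. Also, $\lambda\Pr[a\ne d]\le2+2\eta\le3$.

An idle player has $\Delta=0$. Thus every player contributes at least $-3$ to $\mathbb E\ell_e$, which proves the first claim.

For the second claim, note that $\mathbb Ew^T\ge\mathbb E^0w^T-\eta$. If a covered interaction has no idle player and has distinct tags, it is a proper arrangement. Then (S2) gives
$$\mathbb E\ell_e\ge V-(3k+1)\eta\ge b(T_e,\kappa_e)-(3k+2)\eta.$$
Each player is idle for at most one value of $o$. So the two conditions fail with probability at most $(k+k^2)\eta$. In that case we use the first claim and $b\le1$. ∎

*Proof of Theorem 3.* Put $B=b(G)-3k\cdot\mathrm{unc}(G)$. By Lemma 4, for large enough $N$ the rule has $\mathbb E\mathcal L(y,a)\ge B-\varepsilon/2$ for every $y\ge0$.

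The rule can be derandomized. There are $O(n)$ choices of $o$, the experiment and its parameter, where $n$ is the number of players and the constant depends on the scheme. We try them all. The remaining choices are the tags, the defaults, and the configurations of the nonempty levels. They are independent, and each interaction depends on at most $3k$ of them. The method of conditional expectations therefore finds a profile with $\mathcal L(y,a)\ge B-\varepsilon/2$. All numbers involved have size polynomial in the sizes of $G$ and $y$.

We may assume that $\varepsilon$ is rational. Run Lemma 2 with this procedure for every multiple $W$ of $\varepsilon/2$ in $[-3k-\varepsilon,1]$, abandoning a run if the procedure fails to exceed $W$. Every completed run returns an exact CCE. The run with $W\in[B-\varepsilon,B-\varepsilon/2)$ completes. Return the best CCE found. ∎

### 4.1 Attaining the Price of Stability

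**Theorem 4.** *Let $\mathcal F$ have private payoffs and let $\varepsilon>0$. Given an $\mathcal F$-game and a profile $a$, one can compute in polynomial time an exact CCE with welfare at least $(\mathrm{PoS}(\mathcal F)-\varepsilon)\,w(a)$.*

*Proof.* Conditional expectations find a profile of welfare at least $m^{-k}$, so we may assume $w(a)\ge m^{-k}$. Take $K=[m]$ and $b(T,\kappa)=\mathrm{PoS}\cdot w^T(\kappa)$. A coloring $\kappa$ of a game is a profile, and $\mathrm{CCE}(G)\ge\mathrm{PoS}\cdot\mathrm{OPT}(G)\ge\mathrm{PoS}\cdot w(\kappa)$. So $b$ is valid. Color the input game by $a$, and apply Theorem 3 with error $\varepsilon m^{-k}$. ∎

**Remark.** For finite $\mathcal F$ with private payoffs, $\mathrm{PoS}(\mathcal F)$ is computable to any accuracy. Enumerating games gives upper bounds that converge to it. For lower bounds, enumerate rational $\beta\in[0,1]$, integers $N$, and finite schemes for the benchmark $\beta\,w^T(\kappa)$. The conditions of Lemma 3 are finitely checkable, and can be met whenever $\beta\le\mathrm{PoS}$. By Lemma 4, duality and (1), any scheme meeting them certifies $\mathrm{PoS}\ge\beta-O(1/N)$.

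### 4.2 Attaining the Threshold

We now use low-dimensional frames as colors. A distribution on $[m]^r$ *$\tau$-fits* a tuple of frames if the equations (2) hold with error at most $\tau$.

**Lemma 5 (after [20]).** *For every $\eta>0$ there is a $\tau>0$ such that:*

1. *Suppose the players of a game have frames, and each interaction has a $\tau$-fitting distribution $\mu_e$. Then the game has a pseudo-distribution within $\eta$ of $\mu_e$, in total variation, on every interaction.*
2. *For every $\beta>0$ there is a finite set $K$ of frames with the following property. Given a game and a pseudo-distribution $\mu$, one can color the players by $K$ in polynomial time so that $\mu_e$ $\tau$-fits on all interactions outside a set of weight $\beta$.*

*Proof.* *Part 1.* Fix an interaction with $r$ players. Let $D_{ii'}$ be the table $\langle\kappa_i(c),\kappa_{i'}(c')\rangle$ minus the corresponding pair marginal of $\mu_e$. Let $D_i$ be the vector $\|\kappa_i(c)\|^2$ minus the $i$-th marginal. By the definition of a frame, $D_{ii'}$ has marginals $D_i$ and $D_{i'}$, and all of these have total mass zero.

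Extend each to $[m]^r$ by tensoring with uniform distributions. The signed measure
$$\mu_e'=\mu_e+\sum_{i<i'}D_{ii'}-(r-2)\sum_iD_i$$
satisfies (2) exactly, and differs from $\mu_e$ by $O(\tau)$. For small $\tau$, the mixture $(1-\eta/2)\mu'_e+(\eta/2)\cdot\mathrm{uniform}$ is nonnegative and within $\eta$ of $\mu_e$. These mixtures form a pseudo-distribution. Its frames are the direct sums of the given frames, scaled by $\sqrt{1-\eta/2}$, with those of the uniform distribution, scaled by $\sqrt{\eta/2}$.

*Part 2.* Keep the $\mathbf 1$-component of every vector. Map the orthogonal complement to $\mathbb R^D$ by a matrix with four-wise independent entries $\pm D^{-1/2}$. Each inner product is preserved in expectation, with variance at most $2/D$. For any $\tau'>0$ and large $D$, all inner products within an interaction are thus preserved up to $\tau'$ with probability at least $1-\beta$. The sample space has polynomial size, so we can find a matrix that succeeds outside weight $\beta$.

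In a successful interaction, each player's $m$ images sum to $\mathbf 1$ and have pairwise inner products at most $\tau'$ in absolute value. They are bounded and span at most $m$ dimensions. By compactness, they lie within $o(1)$ of a frame in their span as $\tau'\to0$, uniformly in $D$.

Choose $\tau'$ small enough, then $D$, and let $K$ be a sufficiently fine net of the frames in $\mathbb R^{D+1}$. Give each player the nearest member of $K$. The slack also absorbs numerical error in the vectors. ∎

**Theorem 5.** *Let $\mathcal F$ have private payoffs and let $\varepsilon>0$. There is a deterministic polynomial-time algorithm that, given an $\mathcal F$-game, returns an exact CCE with welfare at least $(\rho(\mathcal F)-\varepsilon)\,\mathrm{OPT}$.*

*Proof.* Take $\tau$ and $K$ from Lemma 5, with $\beta=\eta$. Whenever some distribution $\tau$-fits the frames $\kappa$, define
$$b(T,\kappa)=\rho\cdot\max\Big\{0,\ \max_{\mu\ \tau\text{-fits }\kappa}\mathbb E_\mu w^T-\eta\Big\}.$$
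A single frame is always fitted by the distribution $(\|\kappa(c)\|^2)_c$, so $b$ is a benchmark.

Suppose all interactions of a colored game $G'$ are covered. Apply Part 1 of Lemma 5 to the maximizing distributions. This gives $b(G')\le\rho\cdot\mathrm{SDP}(G')\le\mathrm{CCE}(G')$. So $b$ is valid.

Given $G$, compute a pseudo-distribution with welfare at least $\mathrm{SDP}(G)-\eta$, and color $G$ by Part 2. Then $\mathrm{unc}(G)\le\eta$ and $b(G)\ge\rho\cdot\mathrm{SDP}(G)-3\eta$. Theorem 3 returns an exact CCE with welfare at least $\rho\cdot\mathrm{OPT}-O(\eta)$. By (1), a small enough $\eta$ proves the theorem. ∎

### 4.3 Correlated Equilibria and the Best-Equilibrium Benchmark

For approximate equilibria the multipliers are bounded, so private payoffs are not needed. The following theorem holds for both CE and CCE, and complements Theorem 2.

**Theorem 6.** *Suppose $(W,\gamma,W',\delta)$ is not a gap for $\mathcal F$, and let $0<\varepsilon\le1$. There is a polynomial-time algorithm that, given an $\mathcal F$-game having a $(\gamma-\varepsilon)$-equilibrium of welfare at least $W+\varepsilon$, returns a $(\delta+\varepsilon)$-equilibrium of welfare at least $W'-\varepsilon$.*

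*Proof.* We may assume that $\gamma,\delta\le km^2+1$. Compute a pseudo-distribution $\mu$ with $w(\mu)\ge W+\varepsilon/2$ and $\mathrm{reg}(\mu)\le\gamma-\varepsilon/2$. We apply Lemma 2 to
$$\mathcal Y=\{(y,t):0\le y_{p,\phi}\le t\le2/\varepsilon\},\qquad\mathcal L=w(a)-\sum_{p,\phi}y_{p,\phi}R_{p,\phi}(a)+t\delta,$$
with target $W'-\varepsilon$.

This suffices. For the resulting distribution $x$, taking $t=0$ gives $w(x)\ge W'-\varepsilon$. Taking $t=2/\varepsilon$ and $y_{p,\phi}=t\,\mathbb I[R_{p,\phi}(x)>0]$ gives $\mathrm{reg}(x)\le\delta+\varepsilon$.

Fix $(y,t)\in\mathcal Y$ and a constant $\eta$ much smaller than $\varepsilon^2$. Color the players by Lemma 5, with $\beta=\eta$. By conditional expectations, give them tags from a set of size $\lceil k^2/\eta\rceil$ so that interactions with a repeated tag have weight at most $\eta$. Round $y$ down to multiples of $\eta$.

Delete the interactions that have a repeated tag or on which $\mu_e$ does not $\tau$-fit. Merge players with the same color, tag and rounded multipliers, and renormalize the weights. The result is an $\mathcal F$-game $G'$ with a constant number of players.

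Deletion and renormalization change $w(\mu)$ and $\mathrm{reg}(\mu)$ by $O(\eta)$, and merging does not increase regret. By Part 1 of Lemma 5, $G'$ has a pseudo-distribution with $w\ge W$ and $\mathrm{reg}\le\gamma$. Since there is no gap, $G'$ has a $\delta$-equilibrium of welfare at least $W'$.

Under that equilibrium, the Lagrangian of $G'$ with the rounded multipliers has expectation at least $W'$. Exhaustive search finds a profile of $G'$ that achieves this value. Let every original player copy her merged player. Undoing the rounding and deletion costs $O(\eta/\varepsilon)$, so the resulting profile has $\mathcal L>W'-\varepsilon$. ∎

For $\gamma=km^2+1$ the regret condition is vacuous, and $(W,\gamma,\rho_{\rm CE}W,0)$ is never a gap for CE. Running Theorem 6 over a fine grid of values $W$, and using (1), gives the CE counterpart of Theorem 5. Together with Theorem 1, this determines both thresholds.

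**Corollary 1.** *For every family $\mathcal F$ and all $\varepsilon,\delta>0$, a $\delta$-CE with welfare at least $(\rho_{\rm CE}-\varepsilon)\mathrm{OPT}$ can be computed in polynomial time. If $\mathcal F$ has private payoffs, so can an exact CCE with welfare at least $(\rho-\varepsilon)\mathrm{OPT}$. Exceeding $\rho_{\rm CE}$ or $\rho$, respectively, by any constant is UG-hard, even when a sufficiently small constant regret is allowed.*
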